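\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Pg}{{\mathbb P}}
\newcommand{\Qg}{{\mathbb Q}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\pw}{{\mathcal P}}
\newcommand{\Pif}{\boldsymbol{\Pi}^0_4}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\conc}{{}^\frown}
\newcommand{\ZFC}{{\mathsf{ZFC}}}
\newcommand{\CH}{{\mathsf{CH}}}
\newcommand{\GCH}{{\mathsf{GCH}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[No $\I$-ultrafilters for $G_{\delta\sigma\delta}$ ideals]{There may be
no $\I$-ultrafilters for any $G_{\delta\sigma\delta}$ ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff ultrafilters, $\I$-ultrafilters, Sacks indestructibility,
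consistency}
\subjclass{03E35, 03E05, 03E15}
\begin{abstract}
An ultrafilter $U$ on $\omega$ is an $\I$-ultrafilter if each of its images
$f(U)$ meets the ideal $\I$. We show that it is consistent, with any possible
value of the continuum above $\aleph_1$, that no $G_{\delta\sigma\delta}$ ideal
has such an ultrafilter. The Borel class is optimal. In the model there are no
Hausdorff ultrafilters, no ultrafilters for the density zero ideal, and no
Sacks-indestructible ultrafilters.
\end{abstract}
\maketitle

\section{Introduction}
Ideals in this paper live on countable sets, are proper and contain all finite
sets. Filters and ultrafilters satisfy the dual requirements, and $\I^\star$ is
the filter dual to $\I$. The image of an ultrafilter $U$ under $f$ is
$f(U)=\{X: f^{-1}(X)\in U\}$.

\begin{definition}
An ultrafilter $U$ on $\omega$ is called
\begin{enumerate}
\item Hausdorff if $f(U)=g(U)$ implies $\{k: f(k)=g(k)\}\in U$, for all
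$f,g\in\omega^\omega$,
\item an $\I$-ultrafilter \cite{Bau} if $f(U)\cap\I\neq\emptyset$ for every
$f:\omega\longrightarrow\bigcup\I$,
\item Sacks-indestructible if it generates an ultrafilter after a Sacks real
is added.
\end{enumerate}
\end{definition}

Thus $U$ fails to be an $\I$-ultrafilter exactly when its dual ideal is
Kat\v{e}tov above $\I$. The three notions are related as follows.
\begin{enumerate}
\item Let $\mathcal G$ be the $F_\sigma$ ideal on $\{(m,n): m\neq n\}$
generated by the sets $A\times(\omega\setminus A)$. Hausdorff ultrafilters are
$\mathcal G$-ultrafilters (see \cite{HM}). Indeed, if the image of $U$ under
$k\mapsto(f(k),g(k))$ misses $\mathcal G$, then $f(U)=g(U)$ although $f$ and $g$
differ everywhere.
\item Let $\Z$ be the $F_{\sigma\delta}$ ideal of sets of asymptotic density
zero. Sacks-indestructible ultrafilters are $\Z$-ultrafilters \cite{CGH}.
\end{enumerate}

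Di Nasso and Forti asked whether $\ZFC$ provides a Hausdorff ultrafilter (see
\cite{DF}). A negative answer was announced by Bartoszynski and Shelah
\cite{BS03}. That argument does not stand, since it applies to the Miller model,
where the same authors later found Hausdorff ultrafilters \cite{BS08}. The
question was settled by Cancino-Manr\'{\i}quez \cite{Can}, who obtained a model
with no $\I$-ultrafilters for any $F_\sigma$ ideal $\I$. For one
$F_{\sigma\delta}$ ideal, that of nowhere dense sets of rationals, nonexistence
was proved consistent by Shelah \cite{Sh}, and with large continuum by
Cancino-Manr\'{\i}quez and Zapletal \cite{CZ}. In the other direction, Guzm\'an
and Hru\v{s}\'ak \cite{GH} found an $F_{\sigma\delta\sigma}$ ideal $\I$ for which
$\ZFC$ proves that every filter of character less than $2^{\aleph_0}$ extends to
an $\I$-ultrafilter. They also showed that this extension property may fail for
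$F_{\sigma\delta}$ ideals. These results leave open Hru\v{s}\'ak's question
\cite{Hr} whether there is a $\Z$-ultrafilter, and Miller's question \cite{Mi}
(see \cite[Question 1]{CGH}) whether there is a Sacks-indestructible one.

We will show that consistently there are no $\I$-ultrafilters for any
$G_{\delta\sigma\delta}$, that is $\Pif$, ideal $\I$. In particular $\ZFC$ proves
neither of the two existence statements. The continuum may be any
$\kappa\geq\aleph_2$ of uncountable cofinality. Both bounds are sharp: the ideal
of \cite{GH} is $\boldsymbol{\Sigma}^0_4$, and $\CH$ gives Ramsey ultrafilters,
which are Hausdorff.

We do not obtain finite-to-one witnesses. Our model satisfies
$\mathfrak d=\aleph_1$, so it has $q$-points, and these are weakly Hausdorff in
the sense of \cite{BS03}. For $\kappa=\aleph_2$ the finite-to-one version of our
theorem is in fact false. If $2^{\aleph_0}\leq\aleph_2$ then there is a
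$p$-point or a $q$-point (see \cite{BJ}), and every finite-to-one image of such
an ultrafilter meets $\Z$. For larger $\kappa$ that version would require a
model with neither $p$-points nor $q$-points, and we leave it open.

\section{Construction of the model}

The model comes from Theorems \ref{one} and \ref{two}, whose proofs occupy the
remaining sections. As in the plan of \cite{BS03}, one object is prepared in the
ground model, and forcing relates every ultrafilter to it.

We write $q\geq p$ when $q$ is the stronger condition. Borel and analytic sets
are reinterpreted in extensions by their codes. A forcing notion has the
\emph{Sacks property} if for every $x\in\omega^\omega$ in the extension there is
$S\in\V$ with $x(n)\in S(n)$ and $|S(n)|\leq n+1$ for all $n$. Such a forcing is
$\omega^\omega$-bounding.

\begin{definition}\label{tame}
A forcing notion $\Pg$ is tame if there are forcing notions $\Qg_\xi$ with the
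Sacks property, and $\Qg_\xi$-names $\dot z_\xi$ for elements of $2^\omega$
$(\xi<\omega_1)$, such that the following holds. For every $p\in\Pg$ and every
$\Pg$-name $\dot z$ for an element of $2^\omega$ there is $\xi$ such that for all
compact $K\subseteq 2^\omega$,
$$\bigl(\exists q\in\Qg_\xi\ \ q\forces_{\Qg_\xi}\dot z_\xi\in K\bigr)
\ \Longrightarrow\
\bigl(\exists q\geq p\ \ q\forces_{\Pg}\dot z\in K\bigr).$$
\end{definition}

\begin{theorem}\label{one}
If $\Pg$ is tame then there is a filter $F\in\V$ on $\omega$ with the following
property in $\V^{\Pg}$. For every $\Pif$ ideal $\I$ on $\omega$ there is
$h\in\omega^\omega$ such that
$$\forall A\in\I\ \exists B\in F\ \ h[B]\cap A=\emptyset.$$
\end{theorem}

\begin{theorem}\label{two}
Assume $\GCH$ and let $\kappa\geq\aleph_2$ be a cardinal of uncountable
cofinality. There is a proper $\aleph_2$-cc forcing notion $\Pg$ such that
\begin{enumerate}
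\item $\V^{\Pg}\models 2^{\aleph_0}=\kappa$,
\item $\Pg$ is tame and has the Sacks property,
\item for every filter $F\in\V$ and every ultrafilter $U\in\V^{\Pg}$, both on
$\omega$, there is $f\in\omega^\omega\cap\V^{\Pg}$ with $F\subseteq f(U)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Assume $\GCH$ and let $\kappa\geq\aleph_2$ be a cardinal of uncountable
cofinality. There is a cardinal preserving extension with the Sacks property in
which $2^{\aleph_0}=\kappa$ and there are no $\I$-ultrafilters for any $\Pif$
ideal $\I$.
\end{theorem}
\begin{proof}
Take $\Pg$ from Theorem \ref{two} and then $F$ from Theorem \ref{one}. In
$\V^{\Pg}$ let $U$ be an ultrafilter and $\I$ a $\Pif$ ideal on $\omega$. Choose
$f$ with $F\subseteq f(U)$, and choose $h$ for $\I$. If $A\in\I$ then
$h^{-1}(A)$ is disjoint from a member of $f(U)$. Hence
$(h\circ f)(U)\cap\I=\emptyset$.
\end{proof}

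\begin{corollary}
In the model of Theorem \ref{main},
\begin{enumerate}
\item there are no Hausdorff ultrafilters,
\item there are no $\I$-ultrafilters for any analytic $P$-ideal $\I$, in
particular for $\Z$,
\item no ultrafilter is Sacks-indestructible, and no ultrafilter generates an
ultrafilter in any extension with a new real,
\item there are no nowhere dense ultrafilters, and all ultrafilters are Tukey
top.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) use $\mathcal G$. Analytic $P$-ideals are $F_{\sigma\delta}$
\cite{So99}, which gives (2). An ultrafilter that survives in some extension
with a new real is Sacks-indestructible, hence a $\Z$-ultrafilter (see
\cite{CGH} for both facts). This gives (3). Finally, by a theorem of Guzm\'an
(see \cite[Section 2]{CZ}), an ultrafilter that is not a $\Z$-ultrafilter is
Tukey top.
\end{proof}

The consistency of (4) is due to \cite{CZ}, where it is proved by a different
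method.

\section{A universal filter}

The filter of Theorem \ref{one} will be built by covering the ideals with unions
of thin compact sets. Theorem \ref{one} is related to the result of \cite{GH} on
$F_{\sigma\delta}$ ideals quoted above, but we need a single ground model filter
that also serves the ideals with new codes.

The Borel class matters only in the next lemma. It is due to Solecki \cite{So00}
for $F_{\sigma\delta}$ ideals and to Debs and Saint Raymond \cite{DSR} in
general. We include a proof.

\begin{lemma}\label{sep}
If $\I$ is a $\Pif$ ideal then there is an $F_\sigma$ set $C\supseteq\I$
disjoint from $\I^\star$.
\end{lemma}
\begin{proof}
We use the theorem of Kechris, Louveau and Woodin \cite[21.22]{Ke}: if $A$ is
analytic, $A\cap B=\emptyset$ and every $F_\sigma$ superset of $A$ meets $B$,
then there is a Cantor set $P\subseteq A\cup B$ such that $P\cap B$ is countable
and dense in $P$. Suppose that the lemma fails. Take such a $P$ for $A=\I$ and
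$B=\I^\star$, and let $Q=P\cap\I^\star=\{D_n:n\in\omega\}$.

First we show that if $X\subseteq^\star D_n$ for all $n$, then $X\in\I$. We may
assume that $X\subseteq D_0$, so that
$R=\{(Y_0,Y_1)\in Q^2: X\subseteq Y_0\cup Y_1\}$ is nonempty. For
$(Y_0,Y_1)\in R$ the sets $X\setminus Y_0$ and $X\setminus Y_1$ are finite. Hence
we stay in $R$ when either coordinate is replaced by a sufficiently close member
of $Q$. It follows that each of the sets $\{(Y_0,Y_1): Y_i=D_n\}$ is nowhere
dense in $\overline R$. A pair in $\overline R$ that avoids all of them consists
of two members of $\I$ covering $X$.

Let $E_n$ be the set of $k$ for which $n$ is least such that $n=k$ or
$k\notin D_n$. The sets $E_n$ partition $\omega$ and belong to $\I$. By the
previous paragraph,
\begin{equation}\label{finfin}
\text{if $X\cap E_n$ is finite for almost all $n$, then $X\in\I$.}
\end{equation}
Let $S_n$ be the topological sum of the discrete space $[E_n]^{<\omega}$ and the
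compact space $\pw(E_n)$. Let $S=\prod_nS_n$, and define a continuous map by
$\pi(x)=\bigcup_nx_n$. A \emph{box} of length $l$ is a subset of $S$ obtained by
restricting the first $l$ coordinates to nonempty compact open sets.

We claim that $\pi^{-1}(\I)$ is comeager. Otherwise there is a set
$N=\bigcap_i\bigcup_mC_{i,m}$ disjoint from $\I$, with all $C_{i,m}$ closed, such
that $\pi^{-1}(N)$ is comeager in a box $O_0$, say of length $l$. We find boxes
$O_0\supseteq O_1\supseteq\cdots$ as follows. By the Baire theorem there are $m$
and a longer box $O\subseteq O_i$ with $\pi[O]\subseteq C_{i,m}$. Each newly
restricted factor of $O$ has an element that is a finite set. Replace the factor
by the copy of this element in the discrete summand. The resulting box
$O_{i+1}\subseteq O_i$ satisfies $\pi[O_{i+1}]\subseteq\pi[O]$. For
$x\in\bigcap_iO_i$ we have $\pi(x)\in N$, while $x_n$ is finite for $n\geq l$.
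This contradicts \eqref{finfin}.

Let $\tau(x)$ be the set of $n$ for which $x_n$ lies in the second summand.
Replacing $x_n$ by $E_n\setminus x_n$ for all $n\in\tau(x)$ is a homeomorphism of
$S$. So, by the claim, $\bigcup_{n\in\tau(x)}E_n\in\I$ for comeager many $x$. As
$\tau:S\longrightarrow\pw(\omega)$ is continuous, open and onto, the Borel set
$\{Y:\bigcup_{n\in Y}E_n\in\I\}$ is comeager. It contains two complementary sets,
so $\omega\in\I$, a contradiction.
\end{proof}

For $l\in\omega^\omega$ call $L\subseteq\pw(\omega)$ \emph{$l$-thin} if
$|\{A\cap l(n):A\in L\}|\leq n+1$ for all $n$. Increasing $l$ makes this
requirement stronger.

\begin{lemma}\label{thin}
Let $\I$ be a $\Pif$ ideal, $K\subseteq\I$ a compact set, and $\mathcal X$ a
countable family of sets outside $\I$. There is $l\in\omega^\omega$ such that
$X\setminus\bigcup L\notin\I$ whenever $X\in\mathcal X$ and $L\subseteq K$ is
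$l$-thin.
\end{lemma}
\begin{proof}
For $X\in\mathcal X$ apply Lemma \ref{sep} to the ideal $\I\cap\pw(X)$ on $X$ to
get $C_X$. The set $H=\{A:\forall X\in\mathcal X\ X\setminus A\notin C_X\}$ is a
$G_\delta$ superset of $\I$, and it suffices to ensure that $\bigcup L\in H$.
Write $H=\bigcap_nO_n$ with $O_n$ open. The unions of $n+1$ members of $K$ form a
compact subset of $\I$, hence of $O_n$. So there is $l(n)$ such that every set
that agrees with such a union below $l(n)$ belongs to $O_n$. If $L\subseteq K$ is
nonempty and $l$-thin, then $\bigcup L$ is such a set for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Fix the standard universal $\Pif$ set $W\subseteq 2^\omega\times\pw(\omega)$. It
is universal in all extensions. Let $W_r$ denote its section at $r$, and
similarly for other sets of pairs. Call $(r,A)$ \emph{good} if $W_r$ is an ideal
and $A\in W_r$. The pairs that are not good form an analytic set. Let
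$(\Qg_\xi,\dot z_\xi)$, $\xi<\omega_1$, witness that $\Pg$ is tame, where
$2^\omega$ is identified with $2^\omega\times\pw(\omega)$. We will use the
following fact three times.
\begin{enumerate}
\item[$(*)$] If a point of an $\omega^\omega$-bounding extension lies in an
analytic set coded in $\V$, then it lies in a compact subset of that set coded in
$\V$.
\end{enumerate}
To see this, write the analytic set as a continuous image of $\omega^\omega$ and
bound a preimage of the point.

We will choose compact sets $K_\xi\subseteq2^\omega\times\pw(\omega)$ by
induction on $\xi<\omega_1$. For finite $e\subseteq\omega_1$ put
$$X_e(r)=\omega\setminus\bigcup\{A:\exists\xi\in e\ (r,A)\in K_\xi\}.$$
The requirements are:
\begin{enumerate}
\item[(a)] if $(K_\xi)_r\neq\emptyset$ and $e\subseteq\xi$ is finite, then
$X_{e\cup\{\xi\}}(r)$ is infinite and not in $W_r$,
\item[(b)] if $\Qg_\xi$ forces that $\dot z_\xi$ is good, then some condition in
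$\Qg_\xi$ forces $\dot z_\xi\in K_\xi$.
\end{enumerate}
Requirement (a) is $\boldsymbol\Pi^1_1$, so it persists to all extensions. It
implies that every $X_e(r)$ is infinite, and that $X_e(r)\notin W_r$ when $W_r$
is an ideal. Indeed, delete from $e$ all $\xi$ with $(K_\xi)_r=\emptyset$. Either
nothing remains and $X_e(r)=\omega$, or (a) applies to the largest remaining
index.

{\sc Inductive step}.
If the hypothesis of (b) fails, let $K_\xi=\emptyset$. Otherwise pass to a
$\Qg_\xi$-extension, and let $(r,A)$ be the value of $\dot z_\xi$. By $(*)$ there
is a compact $K\subseteq W$ coded in $\V$ with $(r,A)\in K$. Apply Lemma
\ref{thin} to $W_r$, $K_r$ and $\{X_e(r):e\in[\xi]^{<\omega}\}$, and increase the
resulting $l$ to a function in $\V$. Find $S\in\V$ with $A\cap l(n)\in S(n)$ and
$|S(n)|\leq n+1$ for all $n$. Let
$$K'=\{(r',A')\in K:\forall n\ A'\cap l(n)\in S(n)\}.$$
Consider the set of $r'$ such that for every finite $e\subseteq\xi$ the set
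$X_e(r')\setminus\bigcup K'_{r'}$ is infinite and not in $W_{r'}$. This is a Borel
set coded in $\V$, and it contains $r$ because $K'_r$ is $l$-thin. By $(*)$ it
has a compact subset $P\ni r$ coded in $\V$. Then
$K'\cap(P\times\pw(\omega))$ is a ground model set satisfying (a) and (b). So
$K_\xi$ can be chosen in $\V$.

{\sc Covering}.
In $\V^{\Pg}$ every good pair belongs to some $K_\xi$. For suppose that $p$ forces
$\dot z$ to be good, and take $\xi$ as in Definition \ref{tame}. If the
hypothesis of (b) failed, then by $(*)$ some condition would force $\dot z_\xi$
into a compact set without good pairs. Some $q\geq p$ would force $\dot z$ into
the same set, which is impossible by absoluteness. So (b) applies, and some
$q\geq p$ forces $\dot z\in K_\xi$.

{\sc The filter}.
Identify $\omega$ with the countable set of continuous functions
$\varphi:2^\omega\longrightarrow\omega$, and let
$$B_\xi=\{\varphi:\forall(r,A)\in K_\xi\ \ \varphi(r)\notin A\}.$$
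This definition is absolute. For finite $e$ and $m\in\omega$, the open sets
$\{r:n\in X_e(r)\}$, $n\geq m$, cover $2^\omega$. Refining this cover to a finite
clopen partition, we get $\varphi\in\bigcap_{\xi\in e}B_\xi$ all of whose values
are at least $m$. Thus the sets $B_\xi$ and the cofinite sets generate a filter
$F\in\V$.

Given a $\Pif$ ideal $\I=W_r$ in $\V^{\Pg}$, let $h(\varphi)=\varphi(r)$. If
$A\in\I$ then $(r,A)\in K_\xi$ for some $\xi$, and $h[B_\xi]\cap A=\emptyset$.
\end{proof}

\section{Forcing}

From now on assume $\GCH$ and fix $\kappa$ as in Theorem \ref{two}. For a filter
$F$ we will add functions $f_\alpha$, $\alpha<\omega_2$, and assign a set $B\in F$
to each pair $\alpha\neq\beta$, so that $\max(f_\alpha,f_\beta)$ is finite-to-one
on the set where both functions take values outside $B$. If no $f_\alpha$ is
finite-to-one modulo $U$, a partition argument will show that some $f_\alpha(U)$
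contains $F$. Adding $\aleph_2$ such families will ensure that one of them
meets this condition.

The use of a structure of length $\omega_2$ to catch every ultrafilter was
suggested by the space covered by nowhere dense $P$-sets in \cite{KMM}.
Product-like forcings were used against special ultrafilters in \cite{CG} and
\cite{CZ}. Our conditions are sequences of creatures with gluing, in the spirit
of \cite{RS}, but no results from these papers are needed.

Let $\{F_i:i<\kappa\}$ list all filters on $\omega$, each at least $\aleph_2$
times. By $\omega_2\not\rightarrow[\omega_2]^2_{\omega_2}$ (see \cite{To}) there
are functions $B_i:[\omega_2]^2\longrightarrow F_i$ such that
\begin{equation}\label{color}
\text{$B_i$ maps $[H]^2$ onto $F_i$ for every $H\subseteq\omega_2$ of size
$\aleph_2$.}
\end{equation}
Let $\Lambda=\kappa\times\omega_2\times\omega$. Its elements are
\emph{vertices}, and the sets $\Lambda_i=\{i\}\times\omega_2\times\omega$ are
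\emph{blocks}. Vertices $(i,\alpha,x)$ and $(i,\beta,y)$ are \emph{adjacent} if
$\alpha\neq\beta$ and $x,y\notin B_i(\alpha,\beta)$. Vertices in different blocks
are never adjacent. A set is \emph{independent} if it contains no adjacent pair.
Since $F_i$ is a filter,
\begin{equation}\label{neutral}
\begin{gathered}
\text{for all $i,\alpha$ and finite $s\subseteq\Lambda$ there is $x$ such that}\\
\text{$(i,\alpha,x)$ is neither in $s$ nor adjacent to a member of $s$.}
\end{gathered}
\end{equation}
A \emph{cut} is a set of the form
$\bigcup_{i<\kappa}\{i\}\times\delta_i\times\omega$, where $\delta_i\leq\omega_2$.

\begin{definition}
A scheme is a quadruple $\sigma=(T,s,C,E)$, where $T\neq\emptyset$ and
$s\subseteq\Lambda$ are finite, $C\subseteq\pw(s)^T$, and $E$ is a finite set of
triples $(t,t',R)$ with $t,t'\in T$ and $R$ a cut. A tuple
$\langle y_t:t\in T\rangle$ of subsets of $\Lambda$ obeys $\sigma$ if
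\begin{enumerate}
\item $\langle y_t\cap s:t\in T\rangle\in C$,
\item $y_t\cap R=y_{t'}\cap R$ for all $(t,t',R)\in E$.
\end{enumerate}
The scheme is full on $a\subseteq\Lambda$ if $s\subseteq a$ and, for every
$t\in T$ and every independent $y\subseteq a$, some tuple of independent subsets
of $a$ obeys $\sigma$ and has $y_t=y$.
\end{definition}

Any finite conjunction of requirements of the forms (1) and (2) defines a scheme,
and we will usually describe schemes in this way. If $\sigma$ is full on $a$ and
$s\subseteq a'\subseteq a$, then $\sigma$ is full on $a'$, as we can intersect
tuples with $a'$. The \emph{sum} of finitely many schemes imposes their
requirements on disjoint copies of their index sets. A sum of full schemes is
full.

A \emph{word} over $a$ is a function from a nonempty finite interval of $\omega$
into $\pw(a)$. Operations such as $w\cap a$ and $w\cup u$ are performed pointwise
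on the domain of $w$, and $\conc$ denotes concatenation. A \emph{creature} is a
nonempty finite set $c$ of words with a common domain $I$. A \emph{realization}
of $\sigma$ in $c$ is a tuple $\langle w_t:t\in T\rangle\in c^T$ such that
$\langle w_t(k):t\in T\rangle$ obeys $\sigma$ for every $k\in I$. If there is
one, we say that $c$ \emph{realizes} $\sigma$.

\begin{definition}
A condition $p\in\Pg$ consists of a countable set $a^p\subseteq\Lambda$, called
its support, and creatures $c^p_n$ over $a^p$ $(n\in\omega)$ such that
\begin{enumerate}
\item their domains $I^p_n$ are consecutive intervals that partition $\omega$,
\item every scheme that is full on $a^p$ is realized by $c^p_n$ for almost all
$n$.
\end{enumerate}
Let $[p]=\{g\in\pw(a^p)^\omega:\forall n\ g\rest I^p_n\in c^p_n\}$. We put
$q\geq p$ if $a^q\supseteq a^p$, every $I^q_n$ is a union of intervals of $p$,
and $g\cap a^p\in[p]$ for all $g\in[q]$.

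For $b\subseteq\Lambda$ let $\Pg_b=\{p\in\Pg:a^p\subseteq b\}$.
\end{definition}

There are trivial conditions with empty support. We regard $[p]$ as the compact
space $\prod_nc^p_n$. A condition can be strengthened by shrinking finitely many
creatures, or by gluing finitely many consecutive creatures into the set of all
concatenations. In particular, for $\eta\in\prod_{j\leq n}c^p_j$ we get a
condition $p^\eta\geq p$ by replacing $c^p_0,\dots,c^p_n$ with the single creature
$\{\eta(0)\conc\cdots\conc\eta(n)\}$. For each $n$ these conditions are predense
above $p$.

\begin{lemma}\label{basic}
Let $p\in\Pg$.
\begin{enumerate}
\item If $a\supseteq a^p$ is countable and $m\in\omega$, then there is $q\geq p$
with support $a$ and the same intervals such that $c^q_n\supseteq c^p_n$ for all
$n$, with equality for $n\leq m$.
\item Let $\sigma$ be full on $a^p$, with index set $T$, and let $t\in T$.
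Replace every $c^p_n$ that realizes $\sigma$ by the set of $t$-th entries of the
realizations of $\sigma$ in $c^p_n$. The result is a condition.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $a\setminus a^p$ as an increasing union of finite sets $u_n$, empty for
$n\leq m$. Let $c^q_n$ consist of all words $w$ over $a^p\cup u_n$ with
$w\cap a^p\in c^p_n$. Suppose that $\sigma=(T,s,C,E)$ is full on $a$. We may
assume that all tuples in $C$ satisfy the equalities in $E$. Let
$\sigma'=(T,s\cap a^p,C',E)$, where $C'$ consists of the traces on $a^p$ of the
tuples in $C$. This scheme is full on $a^p$. If a tuple $\langle y_t\rangle$ of
subsets of $a^p$ obeys $\sigma'$, and $\langle z_t\rangle\in C$ has the same trace
on $s\cap a^p$, then $\langle y_t\cup z_t\rangle$ obeys $\sigma$. Hence $c^q_n$
realizes $\sigma$ whenever $c^p_n$ realizes $\sigma'$ and
$s\subseteq a^p\cup u_n$.

(2) Let $\sigma'$ be full on $a^p$, with index set $T'$. Consider the scheme for
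matrices $\langle y_{t',u}:t'\in T',u\in T\rangle$ which says that every row
obeys $\sigma$ and that column $t$ obeys $\sigma'$. It is full on $a^p$: given one
entry, complete first its row, then column $t$, and then the other rows. Column
$t$ of a realization of this scheme in $c^p_n$ is a realization of $\sigma'$ in
the new creature.
\end{proof}

By (1), $\Pg$ adds a function $\dot g:\omega\longrightarrow\pw(\Lambda)$ such that
$p\forces\dot g\cap a^p\in[p]$ for all $p$, and similarly for $\Pg_b$.

\begin{lemma}\label{generic}
Let $v\neq v'$ be vertices. Then $\Pg$ forces that
\begin{enumerate}
\item $\dot g(k)\cap\{v,v'\}=\{v\}$ for some $k$,
\item if $v,v'$ are adjacent then $\{k:v,v'\in\dot g(k)\}$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any $p$ with $v,v'\in a^p$. The scheme
``$y_0\cap\{v,v'\}=\{v\}$ or $y_1\cap\{v,v'\}=\{v\}$'' is full on $a^p$, so some
$p^\eta$ forces (1). For (2) apply Lemma \ref{basic}(2) to the scheme
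``$\{v,v'\}\not\subseteq y_0$'' with one index.
\end{proof}

The next lemma is the fusion argument. Each word of a new creature gets its own
stretches on which it meets a dense set, and Lemma \ref{basic}(2) lets the other
words follow it there. Models $M\prec\HH(\chi)$ are assumed to contain $\Pg$ and
the parameters of its definition.

\begin{lemma}\label{fusion}
Let $M\prec\HH(\chi)$ be countable and let $b\in M$ be a subset of $\Lambda$.
There are integers $N_n$, with $N_0=1$, such that for every $p\in\Pg_b\cap M$ and
every sequence of open dense sets $D_n\subseteq\Pg_b$, each in $M$, there is
$q\geq p$ in $\Pg_b$ satisfying, for all $n$,
\begin{enumerate}
\item $|\prod_{j\leq n}c^q_j|\leq N_n$,
\item $q^\eta$ extends a member of $D_n\cap M$ for every
$\eta\in\prod_{j\leq n}c^q_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=b\cap M$. We first check that for every scheme $\sigma=(T,s,C,E)$ full on
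$a$ there is a scheme $\sigma'\in M$, full on $a$, such that all tuples of
subsets of $a$ that obey $\sigma'$ obey $\sigma$. We may assume that
$T\subseteq\omega$. Let $L$ be the union of the finitely many blocks that meet
$s$. Replace every cut $R$ mentioned in $E$ by a cut $R'\subseteq L$ from $M$
with $R'\cap M=R\cap L\cap M$. To get $R'$, move each relevant $\delta_i$ to the
least ordinal of $M$ that is $\geq\delta_i$. Then add the requirement that all
entries agree on the cut $\Lambda\setminus L$. This defines $\sigma'$. If
$\langle y_u\rangle$ witnesses the fullness of $\sigma$ for $t$ and $y$, then
$\langle(y_u\cap L)\cup(y\setminus L)\rangle$ does so for $\sigma'$.

Enumerate the schemes in $M$ that are full on $a$, beginning with a scheme that
has one index and no requirements. Let $\sigma_n=(T_n,s_n,C_n,E_n)\in M$ be the
sum of the first $n+1$ of them, and let $N_n=\prod_{j\leq n}|T_j|$.

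Say that $r\in\Pg_b\cap M$ is \emph{$n$-ready} if
\begin{itemize}
\item $s_n\subseteq a^r$,
\item for $j\leq n$, $c^r_j=\{w_{j,t}:t\in T_j\}$ for a specified realization
$\langle w_{j,t}:t\in T_j\rangle$ of $\sigma_j$,
\item $c^r_j$ realizes $\sigma_n$ for all $j>n$.
\end{itemize}
For $\tau\in\prod_{j\leq n}T_j$ we then write $r^\tau$ for $r^\eta$, where
$\eta(j)=w_{j,\tau(j)}$. Supports of conditions in $\Pg_b\cap M$ are subsets of
$a$, so $\sigma_n$ is full on any such support that contains $s_n$. Shrinking
$c^p_0$ to one word makes $p$ $0$-ready. Stage $n$ of the construction starts with
an $n$-ready condition and has two parts.

{\sc Meeting $D_n$}.
Let $r$ be $n$-ready and fix $\tau\in\prod_{j\leq n}T_j$. Apply Lemma
\ref{basic}(2) to $r^\tau$, $\sigma_n$ and $\tau(n)$, and extend the result to
$r'\in D_n\cap M$. After gluing and shrinking we may assume that
$c^{r'}_0=\{w\}$ and that all other creatures of $r'$ realize $\sigma_n$. The
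domain of $w$ is $I^r_0\cup\dots\cup I^r_m$ for some $m\geq n$. By the choice of
$r'$, for $n<j\leq m$ there is a realization $\langle w_{j,t}:t\in T_n\rangle$ of
$\sigma_n$ in $c^r_j$ such that
$$w_{j,\tau(n)}=(w\rest I^r_j)\cap a^r.$$
Let $u=w\setminus a^r$, and put
\begin{align*}
\tilde w_{j,t}&=w_{j,t}\cup u &&(j<n,\ t\in T_j),\\
\tilde w_{n,t}&=(w_{n,t}\conc w_{n+1,t}\conc\cdots\conc w_{m,t})\cup u
&&(t\in T_n).
\end{align*}
At each $k$ the added vertices are the same for all $t$ and lie outside $s_n$.
So $\langle\tilde w_{j,t}:t\in T_j\rangle$ is a realization of $\sigma_j$ for each
$j\leq n$. Let $\tilde r$ have support $a^{r'}$ and consist of these $n+1$
creatures followed by $c^{r'}_1,c^{r'}_2,\dots$. Then $\tilde r\geq r$ is
$n$-ready, $\tilde r^\tau=r'\in D_n$, and $\tilde r^\rho\geq r^\rho$ for all
$\rho\in\prod_{j\leq n}T_j$. Doing this for each $\tau$ in turn, we reach an
$n$-ready $r_n$ with $r_n^\tau\in D_n$ for all $\tau$.

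{\sc Passing to $n+1$}.
Use Lemma \ref{basic}(1) in $M$ to add $s_{n+1}$ and the $n$-th element of $a$
(if there is one) to the support of $r_n$, without changing the creatures
$c_0,\dots,c_n$. The condition remains $n$-ready. Choose $m\geq n$ such that
$c_j$ realizes $\sigma_{n+1}$ for all $j>m$. Prolong the words $w_{n,t}$ by the
$t$-th entries of realizations of $\sigma_n$ in $c_{n+1},\dots,c_m$. As the next
creature take the entries of one realization of $\sigma_{n+1}$ in $c_{m+1}$, and
keep the later creatures. The result is $(n+1)$-ready.

{\sc The limit}.
After stage $n$ the $n$-th interval is fixed. The words $w_{n,t}$ change later
only by receiving vertices outside the current support, the same for all $t$.
Their limits therefore form a realization of $\sigma_n$. Let $c^q_n$ be the set
of these limits, and let $a^q=a$. By the first paragraph $q$ is a condition. It
extends every condition in the sequence, and $q^\tau\geq r_n^\tau\in D_n\cap M$
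for all $\tau\in\prod_{j\leq n}T_j$.
\end{proof}

\begin{lemma}\label{sacks}
Every $\Pg_b$ is proper and has the Sacks property. If $p\in\Pg$ and $\dot z$ is
a $\Pg$-name for an element of $2^\omega$, then there are $q\geq p$ and a
continuous $\varphi:[q]\longrightarrow2^\omega$ such that
$q\forces\dot z=\varphi(\dot g\cap a^q)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{fusion} to a model $M$ containing the given objects. If the
$D_n$ list all open dense sets in $M$, then $q$ is $M$-generic. Given a name
$\dot x$ for an element of $\omega^\omega$, choose $0=m_0<m_1<\cdots$ with
$N_n\leq m_n+1$, and let $D_n$ consist of the conditions that decide
$\dot x\rest m_{n+1}$. For $m_n\leq m<m_{n+1}$, the condition $q$ leaves at most
$N_n\leq m+1$ values for $\dot x(m)$. For the last assertion let $D_n$ consist of
the conditions that decide $\dot z(n)$.
\end{proof}

Write $(i,\alpha,x)\preceq(i',\beta,y)$ if $i=i'$ and $\alpha\leq\beta$. An
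\emph{isomorphism} between subsets of $\Lambda$ is a bijection that preserves
adjacency and $\preceq$ in both directions, and preserves third coordinates. The
traces of cuts on $a$ are exactly the $\preceq$-downward closed subsets of $a$.
Hence an isomorphism from $a$ to $a'$ carries the conditions with support $a$
onto the conditions with support $a'$, and preserves their order.

\begin{lemma}\label{istame}
$\Pg$ is tame.
\end{lemma}
\begin{proof}
Consider the pairs $(q,\varphi)$ where $q\in\Pg$ and
$\varphi:[q]\longrightarrow2^\omega$ is continuous. To such a pair assign the
forcing $\Qg=\{q'\in\Pg_{a^q}:q'\geq q\}$ and the $\Qg$-name $\varphi(\dot g)$.
By Lemma \ref{sacks}, $\Qg$ has the Sacks property. Up to isomorphism each pair is
coded by a real. So by $\CH$ we can choose $(\Qg_\xi,\dot z_\xi)$,
$\xi<\omega_1$, representing all pairs.

Given $p$ and $\dot z$, take $(q,\varphi)$ from Lemma \ref{sacks}. Suppose that
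$K$ is compact and $q'\forces_{\Qg}\varphi(\dot g)\in K$. Then $\varphi$ maps
$[q']$ into $K$, since otherwise some $(q')^\eta$ would force the opposite. Hence
$q'\forces_{\Pg}\dot z\in K$. So the index $\xi$ representing $(q,\varphi)$ is as
required.
\end{proof}

\section{Amalgamation}

It remains to prove the chain condition and Theorem \ref{two}(3). Both depend on
combining isomorphic conditions. In $\V^{\Pg}$ define
$$f_{i,\alpha}(k)=\min\bigl(\{k\}\cup\{x:(i,\alpha,x)\in\dot g(k)\}\bigr).$$

\begin{definition}
Conditions $p,p'$ are twins via $\theta$ if
$\theta:a^p\longrightarrow a^{p'}$ is an isomorphism that carries $p$ to $p'$ and
is the identity on $a^p\cap a^{p'}$, and there is a cut $R$ with
$a^p\cap a^{p'}=a^p\cap R$.
\end{definition}

\begin{lemma}\label{delta}
Let $p_\xi\in\Pg$ and $v_\xi\in a^{p_\xi}$ for $\xi<\omega_2$. There is
$H\subseteq\omega_2$ of size $\aleph_2$ such that for distinct $\xi,\zeta\in H$
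the conditions $p_\xi,p_\zeta$ are twins via a map sending $v_\xi$ to $v_\zeta$.
If the $v_\xi$ lie in pairwise different blocks, we can also have $a^{p_\zeta}$
disjoint from the block of $v_\xi$.
\end{lemma}
\begin{proof}
By $\CH$ we may assume that the supports form a $\Delta$-system with root
$a^\star$, and that the sets of blocks they meet also form a $\Delta$-system. The
least cut $R\supseteq a^\star$ has size at most $\aleph_1$. After discarding at
most $\aleph_1$ indices we therefore have $a^{p_\xi}\cap R=a^\star$. If the
$v_\xi$ lie in different blocks, discard also the countably many $\xi$ for which
the block of $v_\xi$ is in the root of the second system. Finally, there are at
most $\aleph_1$ types of pairs $(p_\xi,v_\xi)$ under isomorphisms that fix
$a^\star$ pointwise.
\end{proof}

\begin{lemma}\label{amalg}
Let $p,p'$ be twins via $\theta$, with supports $a,a'$.
\begin{enumerate}
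\item $p$ and $p'$ are compatible.
\item Suppose that $\{i\}\times\{\alpha\}\times\omega\subseteq a$,
$\theta(i,\alpha,0)=(i',\alpha',0)$ and
$\Lambda_i\cap a'=\Lambda_{i'}\cap a=\emptyset$. Let $j\in\omega^\omega$ tend to
infinity. Then some $q\geq p,p'$ forces that
$$\min\bigl(f_{i,\alpha}(k),f_{i',\alpha'}(k)\bigr)\leq j(k)
\quad\text{for almost all $k$.}$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $R$ be a cut with $a\cap a'=a\cap R$. The two conditions have the same
intervals $I_n$. Let $d_n$ be the set of words $w$ over $a\cup a'$ such that
$w\cap a\in c^p_n$ and $w\cap a'\in c^{p'}_n$. It is finite, and it contains
$w\cup\theta[w]$ for every $w\in c^p_n$. We show that the creatures $d_n$ form a
condition, which then extends $p$ and $p'$.

Let $\sigma=(T,s,C,E)$ be full on $a\cup a'$. Impose the following requirements on
a tuple $\langle y_{t,\varepsilon}:t\in T,\varepsilon<2\rangle$ of subsets of $a$:
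\begin{itemize}
\item $y_{t,0}\cap R=y_{t,1}\cap R$ for all $t$,
\item the tuple of sets $z_t=y_{t,0}\cup\theta[y_{t,1}]$ obeys $\sigma$.
\end{itemize}
The first gives $z_t\cap a=y_{t,0}$ and $z_t\cap a'=\theta[y_{t,1}]$. So the second
amounts to a requirement on the traces on
$s^\star=(s\cap a)\cup\theta^{-1}[s\cap a']$, together with two equalities on
traces of cuts for each member of $E$. Thus we have defined a scheme
$\sigma^\star$.

This scheme is full on $a$. Given $(t,\varepsilon)$ and an independent
$y\subseteq a$, choose a tuple $\langle z_u\rangle$ of independent subsets of
$a\cup a'$ that obeys $\sigma$, with $z_t=y$ if $\varepsilon=0$ and
$z_t=\theta[y]$ if $\varepsilon=1$. Then put
\begin{equation}\label{split}
y_{u,0}=z_u\cap a,\qquad y_{u,1}=\theta^{-1}[z_u\cap a'].
\end{equation}
Hence almost every $c^p_n$ contains a realization
$\langle w_{t,\varepsilon}\rangle$ of $\sigma^\star$. The words
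$w_{t,0}\cup\theta[w_{t,1}]$ then form a realization of $\sigma$ in $d_n$.

(2) Let $v_x=(i,\alpha,x)$ and $v'_x=\theta(v_x)=(i',\alpha',x)$. Put
$$d'_n=\bigl\{w\in d_n:\forall k\in I_n\ \exists x\leq j(k)\ \
w(k)\cap\{v_x,v'_x\}\neq\emptyset\bigr\}.$$
It suffices to show that every $\sigma$ full on $a\cup a'$ is realized by almost
all $d'_n$. In particular almost all $d'_n$ are then nonempty, and we obtain $q$
by using $d'_n$ when it is nonempty and $d_n$ otherwise.

Keep the notation of (1). Apply \eqref{neutral} to $i,\alpha,s^\star$ to get $x$.
Then neither $v_x$ nor $v'_x$ is in $s$ or adjacent to a member of $s$. Add to
$\sigma^\star$ the requirement
$$v_x\in y_{u,0}\cup y_{u,1}\quad\text{for all }u\in T.$$
We claim that the scheme is still full on $a$. Given $(t,0)$ and $y$, choose
$\langle z_u\rangle$ as before, and replace each $z_u$ by
$$(z_u\setminus\Lambda_{i'})\cup(z_u\cap s)\cup\{v'_x\}.$$
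This changes no trace on $s$ and preserves all equalities, so the tuple still
obeys $\sigma$. Its entries are independent by the choice of $x$. Their traces on
$a$ are unchanged, because $\Lambda_{i'}\cap a=\emptyset$. Now \eqref{split} gives
a tuple with $y_{t,0}=y$ and $v_x\in y_{u,1}$ for all $u$. For $(t,1)$ argue in
the same way with $\Lambda_i$ and $v_x$.

A realization of the enlarged scheme in $c^p_n$ gives a realization of $\sigma$
in $d_n$ by words that contain $v_x$ or $v'_x$ at every $k\in I_n$. For almost all
$n$ we have $j\geq x$ on $I_n$, and then these words are in $d'_n$.
\end{proof}

By Lemmas \ref{delta} and \ref{amalg}(1), among any $\aleph_2$ conditions there
are $\aleph_2$ pairwise compatible ones. So $\Pg$ is $\aleph_2$-cc and, being
proper, preserves all cardinals.

\begin{lemma}\label{block}
Let $F\in\V$ be a filter and $U\in\V^{\Pg}$ an ultrafilter. There is $i$ with
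$F_i=F$ such that no $f_{i,\alpha}$, $\alpha<\omega_2$, is finite-to-one on a
member of $U$.
\end{lemma}
\begin{proof}
If $f$ is finite-to-one on $X\in U$, then $\{k:f(k)>j(k)\}\in U$ for some
$j\in\V$ tending to infinity. Indeed, by $\omega^\omega$-bounding there is an
increasing $d\in\V$ such that $f(k)>n$ for all $k\in X\setminus d(n)$, and we can
let $j(k)=n$ for $d(n)\leq k<d(n+1)$.

Suppose that $p$ forces the lemma to fail for $\dot U$. For each of $\aleph_2$
indices $i$ with $F_i=F$ choose $p_i\geq p$, $\alpha_i$ and $j_i$ tending to
infinity such that $\{i\}\times\{\alpha_i\}\times\omega\subseteq a^{p_i}$ and
$$p_i\forces\{k:f_{i,\alpha_i}(k)>j_i(k)\}\in\dot U.$$
By $\CH$ we may assume that all $j_i$ are equal. Lemma \ref{delta}, applied with
the vertices $(i,\alpha_i,0)$, gives two of these conditions that satisfy the
hypotheses of Lemma \ref{amalg}(2). The resulting common extension forces that
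two members of $\dot U$ have finite intersection, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We have seen that $\Pg$ is proper and $\aleph_2$-cc, and (2) is contained in
Lemmas \ref{sacks} and \ref{istame}. By Lemma \ref{generic}(1) the sets
$\{k:v\in\dot g(k)\}$, $v\in\Lambda$, are distinct. By Lemma \ref{sacks} every real
in the extension is determined by $\dot g$ and one of
$\kappa^{\aleph_0}=\kappa$ pairs $(q,\varphi)$. This proves (1).

Suppose that $p$ forces (3) to fail for $F$ and $\dot U$. We may assume that $p$
forces a particular $i$ to be as in Lemma \ref{block}. For $\alpha<\omega_2$
choose $p_\alpha\geq p$ and $A_\alpha\in F$ such that
$p_\alpha\forces A_\alpha\notin f_{i,\alpha}(\dot U)$. As $|F|\leq\aleph_1$, there
are $B\in F$ and $H\subseteq\omega_2$ of size $\aleph_2$ such that $A_\alpha=B$ for
$\alpha\in H$ and the conditions $p_\alpha$, $\alpha\in H$, are pairwise
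compatible. By \eqref{color} there are distinct $\alpha,\beta\in H$ with
$B_i(\alpha,\beta)=B$.

Pass to an extension by a generic filter containing $p_\alpha$ and $p_\beta$.
There
$$X=\{k:f_{i,\alpha}(k)\notin B\text{ and }f_{i,\beta}(k)\notin B\}\in U.$$
For $x,y\notin B$ the vertices $(i,\alpha,x)$ and $(i,\beta,y)$ are adjacent. By
Lemma \ref{generic}(2), only finitely many $k$ satisfy $f_{i,\alpha}(k)=x$ and
$f_{i,\beta}(k)=y$. Therefore $\max(f_{i,\alpha},f_{i,\beta})$ is finite-to-one on
$X$. This maximum agrees with $f_{i,\alpha}$ or with $f_{i,\beta}$ on a member of
$U$, which contradicts the choice of $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ}
Tomek Bartoszynski and Haim Judah.
\newblock {\em Set Theory: On the Structure of the Real Line}.
\newblock A.K. Peters, 1995.

\bibitem{BS03}
Tomek Bartoszynski and Saharon Shelah.
\newblock There may be no {H}ausdorff ultrafilters.
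\newblock arXiv preprint, November 2003.

\bibitem{BS08}
Tomek Bartoszynski and Saharon Shelah.
\newblock On the density of {H}ausdorff ultrafilters.
\newblock In {\em Logic Colloquium 2004}, Lecture Notes in Logic 29, pages
18--32, 2008.

\bibitem{Bau}
James~E. Baumgartner.
\newblock Ultrafilters on $\omega$.
\newblock {\em Journal of Symbolic Logic}, 60:624--639, 1995.

\bibitem{Can}
Jonathan Cancino-Manr\'{\i}quez.
\newblock Every maximal ideal may be {K}at\v{e}tov above of all $F_\sigma$
ideals.
\newblock {\em Transactions of the American Mathematical Society},
375:1861--1881, 2022.

\bibitem{CZ}
Jonathan Cancino-Manr\'{\i}quez and Jind\v{r}ich Zapletal.
\newblock On the {I}sbell problem.
\newblock arXiv:2410.08699.

\bibitem{CG}
David Chodounsk\'y and Osvaldo Guzm\'an.
\newblock There are no {P}-points in {S}ilver extensions.
\newblock {\em Israel Journal of Mathematics}, 232:759--773, 2019.

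\bibitem{CGH}
David Chodounsk\'y, Osvaldo Guzm\'an, and Michael Hru\v{s}\'ak.
\newblock {HL} ideals and {S}acks indestructible ultrafilters.
\newblock arXiv:2110.07945.

\bibitem{DSR}
Gabriel Debs and Jean Saint~Raymond.
\newblock Filter descriptive classes of {B}orel functions.
\newblock {\em Fundamenta Mathematicae}, 204:189--213, 2009.

\bibitem{DF}
Mauro Di~Nasso and Marco Forti.
\newblock Hausdorff ultrafilters.
\newblock {\em Proceedings of the American Mathematical Society},
134:1809--1818, 2006.

\bibitem{GH}
Osvaldo Guzm\'an and Michael Hru\v{s}\'ak.
\newblock On {P}osp\'{\i}\v{s}il ideals.
\newblock {\em Topology and its Applications}, 259:242--250, 2019.

\bibitem{Hr}
Michael Hru\v{s}\'ak.
\newblock List of problems on filters and ideals on $\omega$.
\newblock \texttt{www.matmor.unam.mx/\char126 michael/problems.html}.

\bibitem{HM}
Michael Hru\v{s}\'ak and David Meza-Alc\'antara.
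\newblock Kat\v{e}tov order, {F}ubini property and {H}ausdorff ultrafilters.
\newblock {\em Rend. Istit. Mat. Univ. Trieste}, 44:503--511, 2012.

\bibitem{Ke}
Alexander~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem{KMM}
Kenneth Kunen, Jan van Mill, and Charles~F. Mills.
\newblock On nowhere dense closed {$P$}-sets.
\newblock {\em Proceedings of the American Mathematical Society}, 78:119--123,
1980.

\bibitem{Mi}
Arnold~W. Miller.
\newblock Rational perfect set forcing.
\newblock In {\em Axiomatic Set Theory}, Contemporary Mathematics 31, pages
143--159, 1984.

\bibitem{RS}
Andrzej Ros{\l}anowski and Saharon Shelah.
\newblock Norms on possibilities {I}: forcing with trees and creatures.
\newblock {\em Memoirs of the American Mathematical Society}, 141(671), 1999.

\bibitem{Sh}
Saharon Shelah.
\newblock There may be no nowhere dense ultrafilter.
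\newblock In {\em Logic Colloquium '95}, Lecture Notes in Logic 11. Springer,
1998.

\bibitem{So99}
S{\l}awomir Solecki.
\newblock Analytic ideals and their applications.
\newblock {\em Annals of Pure and Applied Logic}, 99:51--72, 1999.

\bibitem{So00}
S{\l}awomir Solecki.
\newblock Filters and sequences.
\newblock {\em Fundamenta Mathematicae}, 163:215--228, 2000.

\bibitem{To}
Stevo Todor\v{c}evi\'c.
\newblock Partitioning pairs of countable ordinals.
\newblock {\em Acta Mathematica}, 159:261--294, 1987.

\end{thebibliography}

\end{document}
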